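\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\SO}{\mathcal{O}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\SV}{\mathcal{V}}
\newcommand{\SW}{\mathcal{W}}
\newcommand{\SX}{\mathcal{X}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\FP}{\mathfrak{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmIII}{Theorem III}

\title{Short proofs of irreducibility for moduli of sheaves on $K3$ and
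del Pezzo surfaces, and of connectedness for Brill-Noether loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the moduli spaces of rank 2 semistable sheaves
on $K3$ and del Pezzo surfaces studied in the thesis of T.~G\'omez are
irreducible. Both cases follow from one application of the Porteous formula,
and the proof works in every rank.

On a $K3$ surface we use Mukai's idea of comparing two Ext complexes. We get
rid of $\Ext^2$ by adding a line bundle to the complex. This replaces the
blow-up and the Chern class computation in the proofs of Markman and of
Kaledin, Lehn and Sorger. On a del Pezzo surface we apply the same lemma to
sheaves with a section. This covers every polarization, and strictly
semistable sheaves need no separate argument.

We also shorten the proof of G\'omez's connectedness theorem for
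Brill-Noether loci of singular curves.
\end{abstract}

\section{Introduction}

We work over $\CC$, and all surfaces are smooth, connected and projective.
Let $S$ be a surface and $H$ an ample divisor. Once the rank $r$ and the
Chern classes are fixed, the Gieseker semistable torsion free sheaves on $S$
have a projective moduli space $\FM_H(r,c_1,c_2)$. We ask whether this space
can have more than one irreducible component. The main result of G\'omez's
thesis \cite{Go} is that it cannot in the following two situations. We keep
his numbering, and the definitions are recalled in section \ref{prelim}.

\begin{thmII}
Let $S$ be a $K3$ surface, let $L\in\Pic(S)$ be nonzero and primitive, and
let $H$ be $(L,c_2)$-generic. Then $\FM_H(2,L,c_2)$ is irreducible if it is
not empty.
\end{thmII}

\begin{thmIII}
Let $S$ be a del Pezzo surface. For all $H$, $c_1$ and $c_2$, the space
$\FM_H(2,c_1,c_2)$ is irreducible if it is not empty.
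\end{thmIII}

The same then holds for the open subsets of slope stable vector bundles.
Theorem II was first proved by O'Grady \cite{O}. The proviso about emptiness
is tacit in \cite{Go}; the space is empty when $4c_2-L^2-6<0$. Theorem III
is stated in \cite{Go} for generic $H$.

G\'omez obtains theorem III by crossing walls and reducing to $\PP^2$. He
obtains theorem II by deforming the surface and inducting on $c_2$, with the
help of a result on curves.

\begin{thmI}
Let $S$ be a surface with $h^1(\SO_S)=0$ and $\omega_S^{-1}$ globally
generated, and let $C\subset S$ be an integral curve of arithmetic genus
$g$. If $r\geq0$ and $g-(r+1)(g-d+r)>0$, then the locus $\overline W^r_d(C)$
of rank one torsion free sheaves of degree $d$ with $h^0\geq r+1$ is
nonempty and connected.
\end{thmI}

We prove all three theorems. Section \ref{bn} contains theorem I. Sections
\ref{k3} and \ref{dp} contain theorems II and III and do not depend on
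section \ref{bn}.

The idea for irreducibility is as follows. Take a complete family of sheaves
$E_t$ that fills one component. If a sheaf $F$ occurs in the family, a
certain Chern number built from the groups $\Ext^i(F,E_t)$ is positive. If
$F$ does not occur, this number is zero. But the number depends only on the
Chern classes of $F$, so every sheaf occurs. This strategy is Mukai's. What
we add is a proof of positivity that needs no computation (lemma
\ref{main}), and a way to apply it when there are strictly semistable
sheaves.

\section{Preliminaries}\label{prelim}

\subsection{Brill-Noether theory}

We use the following facts about a flat projective family of integral curves
lying on a surface.

\begin{itemize}
\item The rank one torsion free sheaves of given Euler characteristic on the
fibers have a moduli scheme, the relative compactified Jacobian. It is
projective over the base and commutes with base change. For a single curve
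it carries a universal sheaf \cite{AK} and is irreducible \cite{AIK}.
\item The duality $A\mapsto A^*=\mathcal{H}om(A,\omega_C)=
\mathcal{E}xt^1_S(A,\omega_S)$ is an involution on these sheaves, compatible
with flat families, and $h^i(A^*)=h^{1-i}(A)$ (see \cite{AK}).
\item For a smooth curve, $W^r_d$ is nonempty and connected when
$g-(r+1)(g-d+r)>0$ (Fulton and Lazarsfeld \cite{F-L}).
\end{itemize}
The degree of $A$ is defined by $\chi(A)=d+1-g$.

\subsection{Moduli spaces of sheaves and of pairs}

Write $P_E$ for the Hilbert polynomial of a torsion free sheaf $E$, and put
$p_E=P_E/\rk E$. Polynomials are compared at large arguments. The sheaf $E$
is \emph{stable} (\emph{semistable}) if $p_{E'}<p_E$ ($p_{E'}\leq p_E$) for
all $0\neq E'\subsetneq E$.

We take the following from \cite{H-L}. The semistable sheaves with given
$p_E$, together with $0$, form an abelian category of finite length, whose
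simple objects are the stable sheaves. In particular a nonzero map between
two such stable sheaves is an isomorphism, unique up to a scalar. The points
of $\FM=\FM_H(r,c_1,c_2)$ correspond to the semistable sheaves with these
invariants that are direct sums of stable ones. By Riemann-Roch, the number
$$
\chi=\sum(-1)^i\dim\Ext^i(F,E)
$$
is the same for all $E$, $F$ with invariants $(r,c_1,c_2)$. If $K_S=0$, then
$\FM$ is smooth of dimension $2-\chi$ at each stable sheaf \cite{M1}.

\begin{definition}
In rank 2, $H$ is $(c_1,c_2)$-generic if $\zeta\cdot H\neq0$ for every
divisor class $\zeta\equiv c_1\pmod 2$ with $c_1^2-4c_2\leq\zeta^2<0$.
\end{definition}

The space $\FM$ need not carry a universal sheaf. A standard remedy is to
add a section \cite{LP,Mo,J-S}. We may assume that $H$ is very ample. By
boundedness we can fix $n$ such that, for every semistable $E$ with our
invariants and every $n'\geq n$, the sheaf $E(n')$ is globally generated and
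has no higher cohomology. We also require $N:=h^0(E(n))\geq r^2$.

\begin{definition}\label{defpair}
A stable pair $(E,s)$ consists of a semistable sheaf $E$ with invariants
$(r,c_1,c_2)$ and a nonzero map $s:\SO_S(-n)\to E$ that does not factor
through any $E'\subsetneq E$ with $p_{E'}=p_E$.
\end{definition}

\begin{theorem}[Wandel, Lin]\label{pairs}
Stable pairs have a projective fine moduli scheme $\FP$. Its tangent space
at $(E,s)$ is $\Hom(I,E)$, and obstructions lie in $\Ext^1(I,E)$, where $I$
is the complex $\SO_S(-n)\to E$ in degrees $0$ and $1$.
\end{theorem}

This is \cite[Theorems 1 and 2]{Li} (see also \cite{Wan}), which hold on any
smooth projective variety, with the parameter $\delta=1/(2r)$. Let us check
that the definitions agree. There, stability means that
$$
(rP_{E'}-r'P_E)+(\epsilon r-r')\delta<0
$$
for each $0\neq E'\subsetneq E$ of rank $r'$, where $\epsilon=1$ if $s$
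factors through $E'$ and $\epsilon=0$ otherwise. The first term is integer
valued and the second has absolute value at most $1/2$, so the first decides
the sign unless it is the zero polynomial. In that case $r'<r$, and the
second term is positive for $\epsilon=1$ and negative for $\epsilon=0$. Thus
$\delta$-stability and $\delta$-semistability both reduce to definition
\ref{defpair}.

\begin{lemma}\label{onto}
The forgetful morphism $\FP\to\FM$ is surjective.
\end{lemma}

\begin{proof}
Let $E=\bigoplus E_i^{\oplus k_i}$ represent a point of $\FM$, with the
$E_i$ stable and distinct. Since $h^0(E_i(n))=N\rk(E_i)/r\geq r\geq k_i$, we
can choose $s$ so that, for each $i$, its $k_i$ components in $H^0(E_i(n))$
are linearly independent. Then no nonzero map $E\to E_i$ kills $s$. Any
$E'\subsetneq E$ with $p_{E'}=p_E$ lies in the kernel of such a map, so
$(E,s)$ is stable.
\end{proof}

The last tool is a special case of \cite[Theorem 14.4]{Fu}.

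\begin{theorem}[Porteous]\label{porteous}
Let $T$ be a smooth projective variety of dimension $m\geq1$, and let
$\varphi:A\to B$ be a map of vector bundles with $\rk B-\rk A=m-1$. If the
set of points at which $\varphi$ is not injective on the fiber is finite and
nonempty, then $\int_Tc_m(B-A)>0$.
\end{theorem}

\subsection{Earlier proofs of irreducibility}

Mukai \cite{M2} used the comparison of Ext complexes for moduli spaces of
dimension 2 on a $K3$ surface. When $\Ext^2$ vanishes, Ellingsrud and
Str{\o}mme \cite{E-S} and Beauville \cite{B} expressed the diagonal of a
fine moduli space by the Porteous formula. On a $K3$ surface $\Ext^2$ jumps
along the diagonal, and the formula does not apply as it stands. Markman
\cite[Lemma 4, Corollary 10]{Ma} and Kaledin, Lehn and Sorger
\cite[Theorem 4.1]{KLS} overcame this, and theirs are the shortest proofs of
theorem II known to us. They determine the jumping locus as a scheme, blow it
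up, modify the complex along the exceptional divisor, and compute the change
in the Chern classes. They also have to adapt the computation when there is
no universal sheaf. We only need the jumping locus as a set, and for that
reason we can work on any generically finite cover that carries a family.

For birationally ruled surfaces with fiber class $f$, Walter \cite{Wal}
proved irreducibility when $H\cdot(K_S+f)<0$. This condition fails for
$H=-K_S$ on a del Pezzo surface of degree 1 or 2. Assuming only
$K_S\cdot H<0$, Yoshioka \cite{Y} notes that the argument of Beauville and
Markman applies when $r$, $c_1$ and $\chi(E)$ have no common factor. He
deduces the irreducibility of the locus of slope stable bundles by comparing
with a moduli space on a blow-up of $S$. Theorem III also involves strictly
semistable sheaves, even for generic $H$, such as sums of two ideal sheaves
of equal colength. With pairs we treat the whole moduli space at once.

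\section{Connectedness of Brill-Noether loci}\label{bn}

Let $S$ and $C$ be as in theorem I. Let $U\subset|C|$ be the open set of
integral curves, and $U_0\subset U$ that of smooth curves. For $a,b\geq1$
let $\SW(a,b)$ be the reduced closed subscheme of the relative compactified
Jacobian over $U$ given by
$$
\chi(A)=a-b,\qquad h^0(A)\geq a\quad(\text{equivalently, } h^1(A)\geq b).
$$
Let $\SX(a,b)$ be the closure of its part over $U_0$. We write
$X(a,b)\subset W(a,b)$ for the fibers over $[C]$. Duality identifies
$\SW(a,b)$ with $\SW(b,a)$ over $U$, and hence $\SX(a,b)$ with $\SX(b,a)$.

\medskip\noindent\textbf{Outline of the proof of theorem I.}
We show that $X(a,b)$ meets every connected component of $W(a,b)$, and then
that $X(a,b)$ is connected. Lemma \ref{particular}, which uses a bundle of
Lazarsfeld \cite{La}, and the final Stein factorization are G\'omez's
arguments, and we include their proofs. The plan of reducing to lemma
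\ref{particular} is also his. The simplification is in the reduction.
Instead of constructing deformations of subsheaves and extensions over
reducible base curves, we change the sheaf at one point at a time. The space
of such modifications is connected, as in the familiar proof that Hilbert
schemes of points are connected \cite{Fo}.

\subsection{A particular case}

\begin{lemma}\label{particular}
If $A\in W(a,b)$ and both $A$ and $A^*$ are globally generated, then
$A\in X(a,b)$.
\end{lemma}

\begin{proof}
Put $V=H^0(A)$. Since $A$ has depth one along $C$, the kernel $E$ of
$V\otimes\SO_S\to A$ is locally free. We have $H^0(E)=0$, and the
determinant of the inclusion $f_0:E\to V\otimes\SO_S$ has divisor $C$. The
dual sequence
$$
0\to V^\vee\otimes\SO_S\to E^\vee\to A^*\otimes\omega_S^{-1}\to0
$$
and the hypotheses on $S$ show that $E^\vee$ is globally generated.

Let $\Omega\subset\Hom(E,V\otimes\SO_S)$ be the open set of injective maps
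$f$ such that the divisor $C_f$ of $\det f$ is integral. It is irreducible
and contains $f_0$. The cokernels $A_f$ form a flat family of rank one
torsion free sheaves on the curves $C_f$, and $V$ injects into $H^0(A_f)$.
This gives a morphism $\Omega\to\SW(a,b)$.

By global generation, the evaluation map from
$S\times\Hom(E,V\otimes\SO_S)$ to the total space of $E^\vee\otimes V$ is
smooth. The hypersurface $\det=0$ is smooth away from the maps of corank at
least 2, which have codimension 4 and so are avoided by a general $f$. By
generic smoothness the general $C_f$ is smooth. Hence all of $\Omega$ maps
into $\SX(a,b)$.
\end{proof}

\subsection{General case}

\begin{proposition}\label{general}
For all $a,b\geq1$, every connected component of $W(a,b)$ meets $X(a,b)$.
\end{proposition}

\begin{proof}
Any $A\in W(a,b)$ admits inclusions $\SO_C\subset A\subset\omega_C$, so
$W(a,b)$ is empty unless $a,b\leq g$. We can therefore use descending
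induction on $a+b$.

Let $A\in W(a,b)$. By lemma \ref{particular} and duality, we may assume that
$A^*$ is not globally generated. Then all its sections lie in a subsheaf of
colength one. The dual $A^+$ of that subsheaf contains $A$ with colength
one, and $h^1(A^+)=h^1(A)$. Thus $A^+\in W(a+1,b)$. By induction, the
connected component $\Gamma$ of $A^+$ contains some $B\in X(a+1,b)$.

Let $Q\to C\times\Gamma$ be the projective scheme of one-dimensional
quotients of the fibers of the universal sheaf. Its fibers are nonempty
projective spaces, so $Q$ is connected. It parametrizes the colength one
subsheaves of the members of $\Gamma$, and these lie in $W(a,b)$. The image
of $Q$ is therefore a connected subset of $W(a,b)$ containing both $A$ and
$B(-x)$, where $x$ is any smooth point of $C$.

Finally, over an \'etale neighborhood of $[C]$ in $U$, the point $x$ extends
to a section of the smooth locus of the universal curve. Twisting by minus
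this section maps $\SW(a+1,b)$ to $\SW(a,b)$ over that neighborhood. Since
closure commutes with \'etale base change, it maps $\SX(a+1,b)$ to
$\SX(a,b)$. So $B(-x)\in X(a,b)$.
\end{proof}

\subsection{Proof of theorem I}

Put $a=r+1$ and $b=g-d+r$. If $b\leq0$, then $\overline W^r_d(C)$ is the
whole compactified Jacobian, which is irreducible. Otherwise it is $W(a,b)$,
and $g>ab\geq1$. By proposition \ref{general} it suffices to show that
$X(a,b)$ is nonempty and connected. The same proposition, applied to
$\SO_C\in W(1,g)$, shows that $U_0\neq\emptyset$.

Let $\SX(a,b)\to Z\to U$ be the Stein factorization. By \cite{F-L} the
finite map $Z\to U$ is bijective over $U_0$. Moreover $Z$ is reduced, and
the preimage of $U_0$ is dense in it. So $Z$ is integral and $Z\to U$ is
birational. As $U$ is normal, $Z=U$. Hence every fiber of $\SX(a,b)\to U$ is
nonempty and connected. \qed

\section{Irreducibility for $K3$ surfaces}\label{k3}

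We will deduce theorem II from the following statement, valid in any rank.

\begin{theorem}\label{trivial}
Assume that $K_S=0$ and that every semistable sheaf with invariants
$(r,c_1,c_2)$ is stable. Then $\FM$ is empty or irreducible.
\end{theorem}

\noindent\textbf{Outline of the proof.}
Given a family $E_t$, lemma \ref{complex} attaches to each sheaf $F$ a
complex that computes $\Ext^i(F,E_t)$. Lemma \ref{main} says that if the
cohomology of one such complex jumps at finitely many points, then the
cohomology of any other must jump somewhere. By stability, a jump means that
the sheaf belongs to the family. Neither lemma assumes anything about $K_S$.

\subsection{The main lemma}

For a complex of vector bundles $A=(A^0\to A^1\to A^2)$, we write $A(t)$ for
the complex of fibers at a point $t$. The rank and the Chern character of
$A$ are those of $A^0-A^1+A^2$. Characteristic classes are taken in rational
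cohomology.

\begin{lemma}\label{main}
Let $T$ be a smooth connected projective variety of dimension $m$, and let
$e\in\{0,1\}$. Let $A$ and $A'$ be complexes of vector bundles on $T$ in
degrees $0,1,2$, of rank $1+e-m$, with $\ch(A)=\ch(A')$. Assume that

(i) the set of $t$ with $H^0(A(t))\neq0$ is finite and nonempty;

(ii) $H^2(A(t))$ has dimension at most $e$ for all $t$, and vanishes for all
but finitely many $t$.

\noindent
Then there is a point $t$ with $H^0(A'(t))\neq0$ or $H^2(A'(t))\neq0$.
\end{lemma}

\begin{proof}
Suppose not. Then the middle cohomology of $A'$ is a vector bundle $W$ of
rank $m-1-e$, with $\ch(W)=-\ch(A)$. In particular $m\geq1$.

If $e=0$, put $\Lambda=0$. If $e=1$, choose a line bundle $\Lambda$ and a
map $\Lambda\to A^2$ whose value spans $H^2(A(t))$ at each of the finitely
many points where this space is nonzero. A sufficiently negative $\Lambda$
admits such a map. In both cases $A^1\oplus\Lambda\to A^2$ is surjective, so
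its kernel $B$ is a subbundle, and
$$
\ch(B-A^0)=\ch(\Lambda)-\ch(A)=\ch(\Lambda\oplus W).
$$
The bundle $\Lambda\oplus W$ has rank $m-1$. Therefore $\rk B-\rk A^0=m-1$
and $c_m(B-A^0)=0$.

On the other hand, the map $(d,0):A^0\to B$ has kernel $H^0(A(t))$ on the
fiber at $t$. By (i) and theorem \ref{porteous}, $c_m(B-A^0)\neq0$. This is
a contradiction.
\end{proof}

The complexes we need come from a standard construction.

\begin{lemma}\label{complex}
Let $\SE$ be a flat family of semistable sheaves $E_t$ with invariants
$(r,c_1,c_2)$, parametrized by a smooth projective variety $T$. For each
semistable $F$ with these invariants there is a complex $A_F$ of vector
bundles on $T$ in degrees $0,1,2$, with $H^i(A_F(t))=\Ext^i(F,E_t)$ for all
$t$. It has rank $\chi$, and $\ch(A_F)$ does not depend on $F$.
\end{lemma}

\begin{proof}
Take a resolution $0\to R_2\to R_1\to R_0\to F\to0$ in which
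$R_0=H^0(F(n))\otimes\SO_S(-n)$ and $R_1$ is a sum of copies of
$\SO_S(-n')$, $n'\geq n$. The sheaf $R_2$ is locally free because $S$ is a
smooth surface. For $j>0$ we have $\Ext^j(R_0,E_t)=\Ext^j(R_1,E_t)=0$, and
hence $\Ext^j(R_2,E_t)=\Ext^{j+2}(F,E_t)=0$.

Let $p:S\times T\to T$ be the projection. By cohomology and base change,
$A_F^i=p_*(R_i^\vee\otimes\SE)$ is a vector bundle with fibers
$\Hom(R_i,E_t)$. By the vanishing above, these fibers form a complex that
computes $\Ext^i(F,E_t)$. Grothendieck-Riemann-Roch gives
$\ch(A_F)=p_*(\ch(F)^\vee\ch(\SE)\td(S))$, which involves only the rank and
Chern classes of $F$.
\end{proof}

\subsection{Proof of theorem II}

\begin{proof}[Proof of theorem \ref{trivial}]
Let $Y$ be an irreducible component of $\FM$. Its dimension is $m=2-\chi$.
By lemma \ref{onto}, some closed subvariety of $\FP$ of dimension $m$ maps
onto $Y$: take the closure of a closed point of the fiber over the generic
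point of $Y$. Let $T$ be a projective resolution of this subvariety, and let
$\SE$ be the pullback of the universal sheaf. Choose $F\in Y$ whose preimage
in $T$ is finite.

By stability, the spaces $\Hom(F,E_t)$ and
$\Ext^2(F,E_t)=\Hom(E_t,F)^\vee$ have dimension one for $t$ in this
preimage, and vanish for all other $t$. So for any $G\in\FM$, lemma
\ref{main} applies with $e=1$, $A=A_F$ and $A'=A_G$. It gives a point $t$
and a nonzero map $G\to E_t$ or $E_t\to G$. Both sheaves are stable, so
$G\cong E_t$ and $G\in Y$.
\end{proof}

\begin{proof}[Proof of theorem II]
We check that every semistable sheaf $E$ is stable. If $E$ is not, there is
an exact sequence
$$
0\to I_Z(D)\to E\to I_{Z'}(L-D)\to0
$$
with $Z$, $Z'$ finite, such that $\zeta=2D-L$ is orthogonal to $H$. From
$c_2\geq D\cdot(L-D)$ we get $\zeta^2\geq L^2-4c_2$. Since $L$ is primitive,
$\zeta\neq0$ in $\Pic(S)\subset H^2(S,\QQ)$, and so $\zeta^2<0$ by the Hodge
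index theorem. This contradicts the genericity of $H$.
\end{proof}

\section{Irreducibility for del Pezzo surfaces}\label{dp}

On a del Pezzo surface $K_S\cdot H<0$ for every polarization. Theorem III is
therefore a special case of the following one.

\begin{theorem}\label{negative}
If $K_S\cdot H<0$, then $\FM_H(r,c_1,c_2)$ is empty or irreducible, for all
$r\geq1$, $c_1$ and $c_2$.
\end{theorem}

A nonzero map between semistable sheaves need not be an isomorphism. Stable
pairs do have this property, so we apply the main lemma on $\FP$ itself.

\begin{lemma}\label{schur}
Let $(F,u)$ and $(E,s)$ be stable pairs. Let $f:F\to E$ and $\lambda\in\CC$,
not both zero, satisfy $fu=\lambda s$. Then $\lambda\neq0$, and $f/\lambda$
is an isomorphism of pairs.
\end{lemma}

\begin{proof}
If $\lambda=0$, then $u$ factors through $\ker f\subsetneq F$, contrary to
the stability of $(F,u)$. So $\lambda\neq0$, and $s$ factors through the
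image of $f$. By the stability of $(E,s)$, the map $f$ is surjective. It is
an isomorphism because $P_F=P_E$.
\end{proof}

\begin{proof}[Proof of theorem \ref{negative}]
For semistable $E$ and $F$ with our invariants we have
$$
\Ext^2(F,E)=\Hom(E,F\otimes\omega_S)^\vee=0,
$$
because $E$ and $F\otimes\omega_S$ are slope semistable and the second has
smaller slope. For a stable pair $(E,s)$, the triangle
$I\to\SO_S(-n)\to E$ now gives $\Ext^1(I,E)=0$ and an exact sequence
$$
0\to\Hom(E,E)\to H^0(E(n))\to\Hom(I,E)\to\Ext^1(E,E)\to0,
$$
where injectivity on the left follows from lemma \ref{schur}. By theorem
\ref{pairs}, $\FP$ is smooth of pure dimension $m=N-\chi$.

Let $T$ be a connected component of $\FP$, with universal pair $(\SE,s)$. We
view $s$ as a section of the rank $N$ bundle $\SV=p_*\SE(n)$. Let $(F,u)$ be
any stable pair. By construction $A_F^0=H^0(F(n))^\vee\otimes\SV$, so we can
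evaluate its sections at $u\in H^0(F(n))$. Define a complex
$$
A_{F,u}:\quad A_F^0\oplus\SO_T\longrightarrow A_F^1\oplus\SV
\longrightarrow A_F^2
$$
by $(a,\lambda)\mapsto(da,\,a(u)-\lambda s)$ and $(b,w)\mapsto db$. It has
rank $\chi+1-N=1-m$, and its Chern character does not depend on $(F,u)$. At
each $t\in T$ we have $H^2(A_{F,u}(t))=\Ext^2(F,E_t)=0$ and
$$
H^0(A_{F,u}(t))=\{(f,\lambda)\in\Hom(F,E_t)\oplus\CC:\ fu=\lambda s_t\}.
$$
By lemma \ref{schur}, this space is nonzero exactly when $t$ is the point
$(F,u)$ of $\FP$.

Now take $(F,u)\in T$ and any $(G,v)\in\FP$. Lemma \ref{main}, with $e=0$,
$A=A_{F,u}$ and $A'=A_{G,v}$, shows that $(G,v)\in T$. Thus $\FP=T$ is
irreducible, and by lemma \ref{onto} so is $\FM$.
\end{proof}

\end{document}
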